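\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Local Lifting Problem for Infinite Galois Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H37, 12F10; Secondary 11S15, 20E18}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$. We determine which infinite Galois extensions of $k((t))$ lift to characteristic zero, that is, arise by reduction from a tower of Galois covers of $p$-adic open discs. An infinite extension lifts if and only if its group is procyclic; or is a faithful semidirect product $\Z_p\rtimes\Z/m\Z$, the first break of the wild part being $-1$ modulo $m$; or, for $p=2$, is pro-dihedral. Necessity rests on an inequality for the orders of commutators of automorphisms of the disc. Sufficiency is proven here in the first and third cases, and follows from a theorem of Kalita and Ray in the second.
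\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K=k((t))$. The local lifting problem is customarily posed for a finite Galois extension of $K$, and has been attacked one family of groups at a time. The aim of this paper is to solve it for all \emph{infinite} Galois extensions of $K$, with no restriction on the group or on the prime. The answer, Theorem~\ref{mainthm}, depends only on the Galois group and on one ramification break.

\subsection{Finite Extensions}

Write $W(k)$ for the ring of Witt vectors of $k$, and $D_n$ for the dihedral group of order $2n$.

\begin{problem}[Local Lifting Problem]\label{finprob}
Given a Galois extension $k[[z]]|k[[t]]$ with finite group $\Gamma$, find a finite extension $R$ of $W(k)$ and an action of $\Gamma$ on $R[[Z]]$, by continuous $R$-automorphisms, whose reduction is the given action on $k[[z]]$.
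\end{problem}

Cyclic extensions always lift. After the cases treated in~\cite{OSS89} and~\cite{GM98}, this was proven by Obus and Wewers~\cite{OW14} and Pop~\cite{Pop14}. For most other groups some extensions fail to lift, owing to the obstruction of Bertin~\cite{Ber98}, the KGB obstruction of~\cite{CGH11}, or the Hurwitz tree obstruction of~\cite{BrW09}. Dihedral groups escape these obstructions. For odd $p$, Bouw and Wewers~\cite{BoW06} lifted all $D_p$-extensions, and the recent preprints~\cite{Hay26} and~\cite{KR26} lift all $D_{p^n}$-extensions. For $p=2$, Weaver~\cite{Wea17} lifted all $D_4$-extensions.

Most of these constructions climb the extension one layer at a time. Sa\"{\i}di~\cite{Sai12} conjectured that, in the cyclic case, a lift of the lower layers can always be continued. Kalita and Ray have obtained this, together with the following metacyclic analogue.

\begin{thm}[Kalita, Ray~\cite{KR26}]\label{krthm}
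Let $p$ be odd, and let $\Gamma=\Z/p^n\Z\rtimes\Z/m\Z$, where $p\nmid m$ and the action is faithful. Let $M|K$ be a $\Gamma$-extension whose KGB obstruction vanishes, and let $0\le i<n$. Then every lift of the $\Z/p^i\Z\rtimes\Z/m\Z$-subextension over a finite extension of $W(k)$ extends, after a further finite extension, to a lift of $M|K$.
\end{thm}

For these groups, the KGB obstruction vanishes precisely when the first ramification break of the $\Z/p^n\Z$-extension is congruent to $-1$ modulo $m$ \cite[Proposition~1.6]{Obu17}.

\subsection{Infinite Extensions}

We ask for which extensions such a climb can be continued for ever. The coefficient ring must then be allowed to grow. Accordingly, let $\OO$ be the valuation ring of an algebraically closed extension of $\mathrm{Frac}\,W(k)$ that is complete for a real valuation $v$ and has residue field $k$. We normalize $v$ by $v(p)=1$.

\begin{defn}\label{liftdef}
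Let $L|K$ be a Galois extension with group $G$. A \emph{lift} of $L|K$ over $\OO$ consists of a lift $A_N\cong\OO[[Z]]$ of the $G/N$-extension $L^N|K$ for each open normal subgroup $N$ of $G$, together with compatible equivariant identifications $A_N=(A_{N'})^{N}$, for $N'\subseteq N$, that reduce to the given inclusions. We say that $L|K$ \emph{lifts to characteristic zero} if it has a lift over some $\OO$.
\end{defn}

The \emph{pro-dihedral} group $D_{2^\infty}$ is the inverse limit $\Z_2\rtimes\Z/2\Z$ of the groups $D_{2^n}$.

\begin{thm}\label{mainthm}
An infinite Galois extension $L|K$ with group $G$ lifts to characteristic zero if and only if one of the following holds.
\begin{enumerate}
\item The group $G$ is procyclic.
\item The prime $p$ is odd, $G\cong\Z_p\rtimes\Z/m\Z$ with $m>1$ and faithful action, and the first ramification break of $L|L^{\Z_p}$ is congruent to $-1$ modulo $m$.
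\item The prime $p$ is $2$, and $G\cong D_{2^\infty}$.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem~\ref{krthm} is quoted from a recent preprint and is not reproven here. It is used only to see that the extensions in case (2) lift.
\end{remark}

The principal content of Theorem~\ref{mainthm} is that no other extension lifts. Counting fixed points, as in Bertin's obstruction, shows that the complement of each open normal subgroup of $G$ must be covered by the conjugates of finitely many procyclic subgroups. This disposes of groups such as $\Z_p^2$. However, Barnea, Camina, Ershov and Lewis~\cite[Theorem~1.3]{BCEL} have shown that the open torsion-free pro-$p$ subgroups of $Q^\times/\mathbb{Q}_p^\times$, where $Q$ is the quaternion division algebra over $\mathbb{Q}_p$, pass this test. Nor do we know whether a pro-$p$ group that passes it must be $p$-adic analytic (compare \cite[Problem~1]{BCEL}).

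We shall therefore use the distances between fixed points as well as their number. The formulas for these distances from which we start are those underlying~\cite{GM99} and~\cite{BrW09}. In Section~\ref{finsec} we deduce from them a new constraint on finite $p$-groups acting on the disc: under a metric hypothesis, the commutator of two elements has strictly smaller order than either (Proposition~\ref{orderprop}). In Section~\ref{propsec} we show first, as in~\cite{BCEL}, that the group is analytic. Were it not, the metric hypothesis would hold at arbitrarily high levels of the tower, and the constraint would force analyticity after all. A comparison of two branch points then shows that the dimension is one. In Section~\ref{towersec} we construct cyclic and dihedral towers, with Weaver's theorem as the base of the dihedral induction, and in Section~\ref{mainsec} we assemble the proof.

\section{Preliminary Definitions and Background}

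The results of this section are known. For ramification groups and the Herbrand function $\psi$ we follow~\cite{Ser79}. The \emph{conductor} of an extension of degree $p$ is its unique ramification break. We shall use that a finite Galois extension of $K$ with group $\Gamma$ and highest upper break $u$ has different exponent
\begin{equation}\label{diffeq}
|\Gamma|(u+1)-(\psi(u)+1).
\end{equation}

\subsection{Finite Groups Acting on the Open Disc}\label{discss}

Enlarging $\OO$, we may and do assume that its value group is $\mathbb{R}$. Let a finite group $\Gamma$ act on $\OO[[Z]]$ with faithful reduction. Then $\Gamma$ acts by isometries on the open disc $Y=\{y\in\OO\mid v(y)>0\}$. For $a>0$, we write $\D(y,a)$ for the closed disc $\{y'\mid v(y'-y)\ge a\}$.

By Weierstrass division, the invariants of a subgroup $H$ form a power series ring in $\prod_{h\in H}h(Z)$. Thus $Y/H$ is again an open disc, and the images $\bar y,\bar y'$ in $Y/H$ of two points $y,y'$ satisfy
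\begin{equation}\label{quoteq}
v(\bar y-\bar y')=\sum_{h\in H}v(y-hy').
\end{equation}
For $\gamma\ne1$, let $i(\gamma)$ be the order of vanishing of the reduction of $\gamma(Z)-Z$. Then $i(\gamma)=1$ if $\gamma$ has order prime to $p$, and $i(\gamma)\ge2$ if $\gamma$ has $p$-power order. In the latter case we put
\[w(\gamma)=1/\varphi(\ord\gamma),\]
where $\varphi$ is Euler's function.

\begin{lem}\label{fixlem}
The stabilizer $\Gamma_y$ of each point $y$ is cyclic. Each $\gamma\ne1$ has exactly $i(\gamma)$ fixed points, and
\begin{equation}\label{dispeq}
v(\gamma y-y)=\sum_{y'\in\Fix(\gamma)}v(y-y')
\end{equation}
for all $y$. If $\gamma$ has $p$-power order and fixes $y$, then
\begin{equation}\label{multeq}
\sum_{y'\in\Fix(\gamma),\ y'\ne y}v(y-y')=w(\gamma).
\end{equation}
\end{lem}

\begin{proof}
In characteristic zero, $\Gamma_y$ acts faithfully on the tangent line at $y$. Hence $\Gamma_y$ is cyclic, and the zeros of $\gamma(Z)-Z$ are simple. By Weierstrass preparation, $\gamma(Z)-Z$ is a unit times $\prod_{y'\in\Fix(\gamma)}(Z-y')$. This gives the count and~\eqref{dispeq}. Its derivative at a fixed point is $\zeta-1$, where $\zeta$ is a root of unity of the same order as $\gamma$, and this gives~\eqref{multeq}.
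\end{proof}

\subsection{Pro-$p$ Groups}\label{groupss}

We write $\Phi(G)$ for the Frattini subgroup of $G$. We shall use the following facts; for the last three, see Chapters 1, 4 and 11 of~\cite{DDMS}.

\begin{enumerate}
\item[(G1)] (Landau) The order of a finite group is bounded in terms of its number of conjugacy classes.
\item[(G2)] (Zelmanov~\cite{Zel92}) An infinite profinite group has an infinite abelian subgroup.
\item[(G3)] If $G$ is a finitely generated pro-$p$ group, then so are its open subgroups. Moreover, $\Phi(G)$ is open, and is generated as an abstract group by $p$th powers and commutators.
\item[(G4)] For such a group $G$, the Zassenhaus filtration $G=G_{[1]}\supseteq G_{[2]}\supseteq\cdots$ consists of open normal subgroups with trivial intersection, and $G_{[p^a]}$ contains all $p^a$th powers. If $G_{[j]}=G_{[j+1]}$ for some $j$, then $G$ has an open normal uniform subgroup (Lazard).
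\item[(G5)] A uniform group $G$ of dimension $d$ is torsion-free. The quotient $G^{p^n}/G^{p^{n+1}}\cong(\Z/p\Z)^d$ is central in $G/G^{p^{n+1}}$, and the $p^n$th power map induces an isomorphism onto it from $G/G^p$. If $d=1$, then $G\cong\Z_p$.
\end{enumerate}

\subsection{Covers of Degree $p$}

Let $R$ be a finite extension of $W(k)$ containing a primitive $p$th root of unity $\zeta$, let $\m$ be its maximal ideal, and let $\lambda=\zeta-1$. Let $\mathcal{B}$ be the completion of the localization of $R[[Z]]$ at $\m R[[Z]]$, a discrete valuation ring with residue field $k((z))$. For $f\in\mathcal{B}$, the Kummer class of $1+\lambda^pf$ is unramified, and reduces to the Artin--Schreier class of $\bar f$.

The next lemma is the degree $p$ case of the inequality supplied by Kato's vanishing cycles formula~\cite{Kat87}; see \cite[Corollaries~5.13 and~5.15]{OW14} and \cite[Section~2.4]{OW16}.

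\begin{lem}\label{katolem}
Consider a $\Z/p\Z$-cover of $\mathrm{Spec}\,R[[Z]][1/p]$ with $b$ geometric branch points, whose Kummer class over $\mathrm{Frac}\,\mathcal{B}$ is that of $1+cf$, where $0\ne c\in\m$ and $f\in\mathcal{B}$.
\begin{enumerate}
\item If $v(c)<v(\lambda^p)$ and $d\bar f\ne0$, then $d\bar f$ has a pole of order at most $b$.
\item If $c=\lambda^p$ and $\bar f$ defines an extension of conductor $\ell\ge1$, then $\ell+1\le b$.
\end{enumerate}
\end{lem}

\section{Finite $p$-Groups Acting on the Open Disc}\label{finsec}

Throughout this section, $\Gamma$ is a finite $p$-group acting on $Y$ as in Subsection~\ref{discss}, and $X=Y/\Gamma$. For $x\in X$, choose $y\in Y$ above $x$, and put
\[e(x)=|\Gamma_y|,\qquad S(x)=\sum_{y'\in\Gamma y,\ y'\ne y}v(y-y'),\qquad r(x)=e(x)S(x),\]
\[U(x)=\sum_{x'\in X,\ x'\ne x}\Bigl(1-\frac1{e(x')}\Bigr)v(x-x').\]
These numbers do not depend on $y$. Only the branch points contribute to $U(x)$.

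\subsection{Central Layers of Degree $p$}

Let $\Lambda$ be a central subgroup of $\Gamma$ of order $p$, and let $B_\Lambda\subset X$ be the set of points whose inertia groups contain $\Lambda$. We mark with a bar the invariants of the action of $\Gamma/\Lambda$ on $Y/\Lambda$, and put
\[V(x)=\sum_{x'\in B_\Lambda,\ x'\ne x}\frac{v(x-x')}{e(x')}.\]

\begin{lem}\label{steplem}
The following statements hold for every $x\in X$.
\begin{enumerate}
\item If $x\notin B_\Lambda$, then $e(x)=\bar e(x)$ and $S(x)=\bar S(x)+(p-1)V(x)$. If also $e(x)>1$, then $(p-1)V(x)\le1/\varphi(e(x))$.
\item If $x\in B_\Lambda$, then $e(x)=p\bar e(x)$, $S(x)=\bar S(x)/p$ and $S(x)+V(x)=1/(p-1)$.
\item If $e(x)>1$, then $0\le r(x)-\bar r(x)\le2$.
\item $U(x)=\log_pe(x)+S(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed points of any generator $z$ of $\Lambda$ are the points above $B_\Lambda$. By~\eqref{quoteq}, the sum of $v(y-y')$ over the points $y'$ above a given $x'\ne x$ is $v(x-x')/e(x')$.

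Suppose that $x\notin B_\Lambda$. Then $v(zy-y)=V(x)$ by~\eqref{dispeq}. By~\eqref{quoteq} for $\Lambda$, the points of $\Gamma y$ outside $\Lambda y$ contribute $\bar S(x)$ to $S(x)$. If $e(x)>1$, the $p-1$ points $zy$ are fixed by a generator of $\Gamma_y$, so~\eqref{multeq} gives the inequality in (1).

Suppose that $x\in B_\Lambda$. Then $\Gamma y$ injects into $Y/\Lambda$, and each $v(y-y')$ is thereby multiplied by $p$. The last equation in (2) is~\eqref{multeq} for $z$.

Statement (3) follows, since $e/\varphi(e)=p/(p-1)\le2$. Finally, $U(x)-\bar U(x)=(p-1)V(x)$, and in both cases this is also the increase of $\log_pe(x)+S(x)$. Hence (4) follows by induction on $|\Gamma|$.
\end{proof}

\subsection{Stabilizers of Closed Discs}

Fix $y\in Y$, with image $x\in X$. For $a>0$, let $\Gamma(a)$ be the stabilizer of $\D(y,a)$, and put
\[\Psi(a)=\sum_{\gamma\in\Gamma}\min\{a,v(\gamma y-y)\},\qquad
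f_\gamma(a)=\sum_{y'\in\Fix(\gamma)}\min\{a,v(y-y')\}\quad(\gamma\ne1).\]
The function $\Psi$ is piecewise linear and increasing, with slope $|\Gamma(a)|$. We call $y'\in\D(y,a)$ \emph{general} if $v(y'-y'')=\min\{a,v(y-y'')\}$ whenever $y''$ lies in $\Gamma y$ or is a ramification point. General points exist because $k$ is infinite. By~\eqref{dispeq}, $f_\gamma(a)$ is the minimum of $v(\gamma y'-y')$ on $\D(y,a)$, and is attained at every general point.

\begin{lem}\label{connlem}
Suppose that $\Delta=\D(x,\rho)$ contains all branch points of $Y/\Phi(\Gamma)\to X$. Then the preimage of $\Delta$ in $Y$ is $\D(y,\rho/|\Gamma|)$.
\end{lem}

\begin{proof}
Define $a$ by $\Psi(a)=\rho$. Given $x'\in\Delta$, choose $y'$ above $x'$ as close as possible to $y$. Then $v(y'-\gamma y)=\min\{v(y'-y),v(\gamma y-y)\}$ for all $\gamma$. By~\eqref{quoteq}, $v(x'-x)=\Psi(v(y'-y))$, so $y'\in\D(y,a)$ and $\Gamma_{y'}\subseteq\Gamma(a)$.

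Every non-trivial element of the abelian group $\Gamma/\Phi(\Gamma)$ lies in the inertia group of some point of $\Delta$. Thus $\Gamma(a)$ surjects onto $\Gamma/\Phi(\Gamma)$, whence $\Gamma(a)=\Gamma$ and $a=\rho/|\Gamma|$. The disc $\D(y,a)$ is therefore $\Gamma$-stable and maps onto $\Delta$.
\end{proof}

\begin{lem}\label{sizelem}
Suppose that $\Gamma_y$ is generated by $\gamma\ne1$, and let $I=i(\gamma)$. Suppose that the disc $\Delta$ of Lemma~\ref{connlem} also contains the image of $\Fix(\gamma)$. Then
\[|\Gamma|\le e(x)\,I^{\,2Ir(x)/\rho}.\]
\end{lem}

\begin{proof}
Write $e=e(x)$ and $f=f_\gamma$. The slope of $f$ at $a$ is the number $n(a)\le I$ of fixed points of $\gamma$ in $\D(y,a)$. Let $\nu$ be the index of $\Gamma_y$ in its normalizer in $\Gamma(a)$. This normalizer carries $y$ to fixed points of $\gamma$, so $\nu\le n(a)$.

For $h\in\Gamma(a)$ we have $v(h^{-1}\gamma hy-y)=v(\gamma hy-hy)\ge f(a)$. Thus $\Gamma(f(a))$ contains all $|\Gamma(a)|/e\nu$ conjugates of $\Gamma_y$ under $\Gamma(a)$. Each has at least $e/p$ generators, so, counting the identity as well, $|\Gamma(f(a))|>|\Gamma(a)|/p\nu$. Both sides are powers of $p$. Hence
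\begin{equation}\label{indexeq}
|\Gamma(a):\Gamma(f(a))|\le\nu\le n(a).
\end{equation}
Comparing slopes, we see that $\Psi(f(a))-\Psi(a)$ is a non-decreasing function of $a$.

Put $a_1=\rho/(I|\Gamma|)$ and $a_{j+1}=f(a_j)$. By Lemma~\ref{connlem}, $\Gamma(a_1)=\Gamma$ and $a_2=\rho/|\Gamma|$. Thus $\Psi(a_1)=\rho/I$ and $\Psi(a_2)-\Psi(a_1)=\rho-\rho/I\ge\rho/I$. It follows that $\Psi(a_j)\ge j\rho/I$ for all $j$. On the other hand, if $\Gamma(a)\ne\Gamma_y$, then $a\le S(x)$, and $\Psi(a)\le ea+eS(x)\le2r(x)$. Hence $\Gamma(a_j)=\Gamma_y$ for all $j>2Ir(x)/\rho$, and the lemma follows from~\eqref{indexeq}.
\end{proof}

\subsection{Orders of Products and of Commutators}\label{orderss}

Let $\Delta$ be as in Lemma~\ref{connlem}, with $\rho\le1$, and let $D\subset Y$ be its preimage. Let $H\ne1$ be a normal subgroup of $\Gamma$ that acts freely on $D$.

For $1\ne h\in H$, the fixed points of $h$ lie outside the disc $D$. By~\eqref{dispeq}, the number $d(h)=v(hy-y)$ is therefore the same for all $y\in D$. Put $d(1)=\infty$ and
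\[\Theta(a)=\sum_{h\in H}\min\{a,d(h)\},\qquad H^{\Theta(a)}=\{h\in H\mid d(h)\ge a\},\qquad\sigma(H)=\sum_{1\ne h\in H}d(h).\]
The groups $H^\tau$, for $\tau>0$, are normal in $\Gamma$. They play the part of upper ramification groups.

\begin{lem}\label{shiftlem}
Suppose that $\gamma\ne1$ fixes a point $y$ of $D$. Then $[\gamma,H^\tau]=H^{\tau+w(\gamma)}$ for all $\tau>w(\gamma)$.
\end{lem}

\begin{proof}
Write $w=w(\gamma)$, $\tau=\Theta(a)$ and $a_0=\rho/|\Gamma|$, and mark images modulo $H$ with a bar. Since $\langle\gamma\rangle\cap H=1$, the elements $\gamma$ and $\bar\gamma$ have the same order. Moreover, $\Theta(a_0)\le1/|\Gamma:H|<w$, so $a>a_0$.

For $h\in H$ and $a'\ge a_0$, we claim that
\begin{equation}\label{mineq}
f_{h\gamma}(a')=\min\{f_\gamma(a'),d(h)\}.
\end{equation}
Indeed, for $y'\in\D(y,a')\subseteq D$, the difference $h\gamma y'-y'$ is the sum of $\gamma y'-y'$ and an element of valuation $d(h)$. This gives one inequality. For the other, take $y'$ general if $f_\gamma(a')<d(h)$, and take $y'=y$ otherwise.

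By~\eqref{multeq}, every fixed point $\bar y''\ne\bar y$ of $\bar\gamma$ satisfies $v(\bar y-\bar y'')\le w<\tau$. Let $y'$ be a general point of $\D(y,a)$. Then $v(\bar y'-\bar y)=\tau$ by~\eqref{quoteq}, and so $v(\bar\gamma\bar y'-\bar y')=\tau+w$ by~\eqref{dispeq} and~\eqref{multeq}. By~\eqref{quoteq} and~\eqref{mineq}, the same number equals $\sum_hf_{h\gamma}(a)=\Theta(f_\gamma(a))$. Hence
\[H^{\tau+w}=\{h\in H\mid d(h)\ge f_\gamma(a)\}.\]

If $h\in H^\tau$, then $hy\in\D(y,a)$, so $d(h^{-1}\gamma h\gamma^{-1})=v(\gamma hy-hy)\ge f_\gamma(a)$. Thus $[\gamma,H^\tau]\subseteq H^{\tau+w}$.

Conversely, let $h'\in H^{\tau+w}$. By~\eqref{mineq}, $f_{h'\gamma}$ agrees with $f_\gamma$ on $[a_0,a]$, and so is strictly increasing there. Therefore $h'\gamma$ has a fixed point in $\D(y,a)$. The image of this point lies in $\D(\bar y,\tau)$ and is fixed by $\bar\gamma$, so it is $\bar y$. The point is thus $hy$ for some $h\in H^\tau$. The elements $h'\gamma$ and $h\gamma h^{-1}$ both fix $hy$ and agree modulo $H$. As $H$ acts freely on $D$, they are equal; that is, $h'=h\gamma h^{-1}\gamma^{-1}$.
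\end{proof}

\begin{defn}
An element $\gamma\ne1$ of $\Gamma$ is \emph{admissible} if it fixes a point of $D$ and $2w(\gamma)<\sigma(H)$.
\end{defn}

\begin{prop}\label{orderprop}
Let $\gamma$ and $\gamma'$ be admissible.
\begin{enumerate}
\item If $\gamma\gamma'$ is admissible, then $\ord(\gamma\gamma')\le\max\{\ord\gamma,\ord\gamma'\}$.
\item If $[\gamma,\gamma']$ is admissible, then $\ord[\gamma,\gamma']<\min\{\ord\gamma,\ord\gamma'\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau_0$ be the largest value of $w$ on admissible elements, and let $\tau_1$ be the largest $\tau$ with $H^\tau\ne1$. Then $\tau_1=\Theta(\max_{h\ne1}d(h))\ge\sigma(H)>2\tau_0$. For $c>0$, let
\[A_c=\{\beta\in\Gamma\mid[\beta,H^\tau]\subseteq H^{\tau+c}\text{ for all }\tau>\tau_0\}.\]
Each $A_c$ is a normal subgroup of $\Gamma$, and $[A_c,A_{c'}]\subseteq A_{c+c'}$ by the three subgroups lemma.

Let $\beta$ be admissible. By Lemma~\ref{shiftlem}, $\beta\in A_{w(\beta)}$. The same lemma, with $\tau=\tau_1-w(\beta)$, shows that $\beta\notin A_c$ for $c>w(\beta)$. Therefore $w(\gamma\gamma')\ge\min\{w(\gamma),w(\gamma')\}$ in case (1), and $w([\gamma,\gamma'])\ge w(\gamma)+w(\gamma')$ in case (2). Since $w$ is a strictly decreasing function of the order, both statements follow.
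\end{proof}

\section{Lifts of Infinite Pro-$p$ Extensions}\label{propsec}

In this section, $L|K$ is an infinite Galois extension with pro-$p$ group $G$, and we fix a lift of it over $\OO$. For each open normal subgroup $N$, let $Y_N$ be the corresponding disc. Let $X=Y_G$ and $Y_\infty=\varprojlim Y_N$.

We attach the subscript $N$ to the invariants $i,e,S,r,U$ of the action of $G/N$ on $Y_N$, and write $\ord_Ng$ for the order of $g$ modulo $N$. By compactness, $G$ is transitive on the fibers of $Y_\infty\to X$, and the stabilizer $G_y$ of a point $y\in Y_\infty$ surjects onto the stabilizer of its image in each $Y_N$. In particular, $G_y$ is finite cyclic or isomorphic to $\Z_p$. A point of $X$ is a \emph{branch point} if these inertia groups $G_y$ above it are non-trivial.

\subsection{Finiteness Properties}

\begin{lem}\label{finlem}
The following statements hold.
\begin{enumerate}
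\item The group $G$ is finitely generated.
\item If $g\notin N_0$, where $N_0$ is open and normal, then $i_N(g)$ is bounded for $N\subseteq N_0$. In particular, $g$ has a finite non-empty set of fixed points in $Y_\infty$.
\item Every non-trivial torsion element of $G$ has finite centralizer.
\item Some point of $X$ has infinite inertia groups.
\end{enumerate}
\end{lem}

\begin{proof}
To prove (1), fix a quotient of $G$ of order $p$, with $b$ branch points. Let $A$ be a finite elementary abelian quotient of $G$ that maps onto it. Each of the $|A|(1-1/p)$ elements outside the kernel lies in one of $b$ inertia groups of order $p$. Hence $|A|\le pb$, and $G/\Phi(G)$ is finite.

To prove (2), we show first that each upper ramification group $G^u$ is open. Let $\Gamma$ be a finite quotient of $G/G^u$. By Lemma~\ref{fixlem}, Hilbert's different formula and~\eqref{diffeq},
\[|\Gamma|\sum_{x\in X}\Bigl(1-\frac1{e(x)}\Bigr)=\sum_{\gamma\ne1}i(\gamma)\le|\Gamma|(u+1).\]
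Thus $\Gamma$ has at most $2(u+1)$ branch points. The branch loci grow with $\Gamma$, so all lie in one finite set. On this set $U$ is bounded independently of $\Gamma$, and hence so is $e$, by Lemma~\ref{steplem}(4). As every element of $\Gamma$ lies in an inertia group, the number of conjugacy classes of $\Gamma$ is bounded. By (G1), $G/G^u$ is finite.

Now choose $u$ with $G^u\subseteq N_0$. For $N\subseteq N_0$, the image of $g$ lies outside $(G/N)^u$, so $i_N(g)\le u|G:G^u|+1$. The fixed set of $g$ in $Y_\infty$ is an inverse limit of non-empty sets of bounded size.

To prove (3), note that the centralizer of a torsion element $g\ne1$ acts on this finite set. The stabilizers are finite, since they lie in procyclic pro-$p$ groups containing $g$.

Finally, by (G2) some $g\ne1$ has infinite centralizer. By (3) it has infinite order, and by (2) it fixes a point. This proves (4).
\end{proof}

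We fix a point $x_0\in X$ with infinite inertia groups. By a \emph{chief series} we mean a chain $G=N_0\supset N_1\supset\cdots$ of open normal subgroups, with trivial intersection, whose successive quotients have order $p$. Lemma~\ref{steplem} applies to each of its steps. Since $G$ is finitely generated, every open normal subgroup belongs to a chief series.

\begin{lem}\label{discretelem}
The following statements hold.
\begin{enumerate}
\item Every closed disc in $X$ contains only finitely many branch points.
\item For each $x\in X$, the difference $U_N(x)-U_N(x_0)$ is bounded independently of $N$.
\item If $x$ has infinite inertia groups, then $S_N(x)\le2$ for all $N$.
\item If $g$ has infinite order, then $\log_p(e_N(x_0)/\ord_Ng)$ is bounded independently of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
To prove (1), fix a chief series, and index the invariants by $n$. If $x$ is first branched at level $n+1$, then $U_{n+1}(x)=1+S_{n+1}(x)\le2$ by Lemma~\ref{steplem}. Applying this to whichever of two branch points $x\ne x'$ appears later, we find that $v(x-x')\le4$.

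Let $0<\rho\le4$, and let $x\in\D(x_0,\rho)$ be first branched at level $n+1$. For each branch point $x'\ne x_0$ of level $n$,
\[v(x-x')\ge\min\{\rho,v(x_0-x')\}\ge\tfrac{\rho}{4}\,v(x_0-x').\]
Hence $\frac\rho4U_n(x_0)\le U_n(x)\le2$. As $U_n(x_0)\ge\log_pe_n(x_0)$ tends to infinity, $n$ is bounded in terms of $\rho$. This proves (1).

For (2), let $x\ne x_0$. A branch point outside $\D(x_0,v(x-x_0))$ contributes equally to $U_N(x)$ and $U_N(x_0)$, and by (1) there are only finitely many others.

For (3), follow a chief series down from $N$ to the first step at which $e(x)$ grows. By Lemma~\ref{steplem}, $S(x)$ does not decrease before that step, and is at most $p/(p-1)$ just before it.

For (4), note that $g$ generates an open subgroup of an inertia group, say above $x$. By (3) and Lemma~\ref{steplem}(4), $\log_pe_N(x)$ and $\log_pe_N(x_0)$ lie within $2$ of $U_N(x)$ and $U_N(x_0)$, respectively. Now apply (2).
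\end{proof}

\subsection{Analyticity}

\begin{prop}\label{analyticprop}
The group $G$ has an open normal uniform subgroup.
\end{prop}

\begin{proof}
Suppose not. By (G4),
\begin{equation}\label{growtheq}
|G:G_{[j]}|\ge p^{j-1}
\end{equation}
for all $j$, whereas $G/G_{[j]}$ has exponent at most $pj$. We proceed in four steps.

\emph{Step 1: $r$ grows linearly, and $G$ is torsion-free.} Let $x$ be a branch point, and let $g$ generate an inertia group above $x$. Choose an open normal $N'\subseteq\Phi(G)$ not containing $g$, and a disc $\D(x,\rho)$ containing the branch locus of $Y_{N'}$. Lemma~\ref{sizelem} applies with this disc to $G/N$ for every $N\subseteq N'$, and $i_N(g)$ is bounded by Lemma~\ref{finlem}. By~\eqref{growtheq}, there is a constant $c_x>0$ such that
\begin{equation}\label{lineareq}
r_{G_{[j]}}(x)\ge c_xj
\end{equation}
for all large $j$. On the other hand, Lemmas~\ref{steplem}(4) and~\ref{discretelem} give
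\[S_{G_{[j]}}(x)\le U_{G_{[j]}}(x)\le\log_pe_{G_{[j]}}(x_0)+O(1)=O(\log j).\]
Hence $e_N(x)$ is unbounded. All non-trivial inertia groups are thus isomorphic to $\Z_p$, and $G$ is torsion-free.

\emph{Step 2: given a finite set $\Sigma\subset G\setminus\{1\}$, there is a finite quotient of $G$ in which all elements of $\Sigma$ are admissible.} Choose $\Delta=\D(x_0,\rho)$, with $\rho\le1$, containing the branch locus of $Y_{\Phi(G)}$ and the image of a fixed point of each element of $\Sigma$. Refine the Zassenhaus filtration to a chief series. Call a step of this series \emph{special} if $e(x)$ grows at that step for some $x\in\Delta$.

By Lemma~\ref{discretelem}(1), only $O(\log j)$ special steps precede $G_{[j]}$. By Lemma~\ref{steplem}(3), they contribute only $O(\log j)$ to $r(x_0)$, and they divide the other steps into $O(\log j)$ runs. In view of~\eqref{lineareq}, we can choose levels $n'<n$, with no special step between them, for which
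\[\kappa=r_n(x_0)-r_{n'}(x_0)\]
is as large as we please.

Let $\Gamma=G/N_n$, $H=N_{n'}/N_n$ and $e=e_n(x_0)=e_{n'}(x_0)$. Then $H$ acts freely on the preimage of $\Delta$, so we are in the situation of Subsection~\ref{orderss}. By~\eqref{quoteq},
\[\sigma(H)=S_n(x_0)-S_{n'}(x_0)=\kappa/e.\]
By Lemma~\ref{discretelem}(3), $e\ge\kappa/2$. By Lemma~\ref{discretelem}(4), each $g\in\Sigma$ has order at least $e/C$ in $\Gamma$, where $C$ depends only on $\Sigma$. If $\kappa>4C$, then the image of $g$ is non-trivial, and $2w(g)\le4C/e<\sigma(H)$, as required.

\emph{Step 3: a filtration.} We claim that there is a function $\omega\colon G\setminus\{1\}\to\Z$, bounded below, such that, with $\omega(1)=\infty$,
\begin{equation}\label{omegaeq}
\begin{gathered}
\omega(g^{-1})=\omega(g),\qquad\omega(g^p)=\omega(g)+1,\\
\omega(gh)\ge\min\{\omega(g),\omega(h)\},\qquad\omega([g,h])>\max\{\omega(g),\omega(h)\}
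\end{gathered}
\end{equation}
for all $g,h\ne1$. Put $\omega_N(g)=\log_p(e_N(x_0)/\ord_Ng)$. For fixed $g$, this takes finitely many values as $N$ varies. By Step 2 and Proposition~\ref{orderprop}, any finitely many of the conditions~\eqref{omegaeq} are satisfied by some $\omega_N$. By compactness, some pointwise limit $\omega$ of a net of these functions satisfies all of them.

An element outside $\Phi(G)$ generates an inertia group above one of the finitely many branch points of $Y_{\Phi(G)}$. Thus $\omega$ takes finitely many values outside $\Phi(G)$. Since every element of $G$ is a product of such elements, $\omega$ is bounded below.

\emph{Step 4: the contradiction.} Let $F_a=\{g\in G\mid\omega(g)\ge a\}$. By~\eqref{omegaeq}, these are normal subgroups, and $M_a=F_a/F_{a+1}$ is elementary abelian and central in $G/F_{a+1}$. By (G3) and induction on $a$, each $F_a$ is open. Their intersection is trivial.

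Fix $g\ne1$. For large $a$, the group $M_a$ acts on the fixed points of $g$ in $Y_{F_{a+1}}$, with stabilizers of order at most $p$. By Lemma~\ref{finlem}(2), $|M_a|$ is bounded.

Conjugation by $G$ on $F_a/F_{a+2}$ factors through the elementary abelian group $\mathrm{Hom}(M_a,M_{a+1})$, so $\Phi(G)$ acts trivially. For large $a$ we have $F_a\subseteq\Phi(G)$, and $F_a/F_{a+2}$ is then abelian. The $p$th power map thus induces a homomorphism $M_a\to M_{a+1}$, which is injective by~\eqref{omegaeq}. As $|M_a|$ is bounded, it is bijective for all $a$ from some $a_1$ on.

For $a\ge a_1+b$, every element of $M_a$ is therefore the class of a $p^b$th power. Hence $F_{a_1+b}$ lies in the closed subgroup generated by the $p^b$th powers, and so in $G_{[p^b]}$. Thus $\log|G:G_{[p^b]}|=O(b)$, contrary to~\eqref{growtheq}.
\end{proof}

\subsection{Determination of the Group}

\begin{prop}\label{dimprop}
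The group $G$ has an open normal subgroup isomorphic to $\Z_p$.
\end{prop}

\begin{proof}
The given lift also lifts $L$ over the fixed field of any open subgroup. By Proposition~\ref{analyticprop} and (G5), it therefore suffices to show that $G$ cannot be uniform of dimension $d\ge2$.

Suppose that it is. Choose $g,g'\in G$ with independent images in $G/G^p$. Not being $p$th powers, they generate inertia groups, say above $x$ and $x'$. For $n\ge1$, let $\Gamma=G/G^{p^{n+1}}$, and let $\Lambda$ be the central subgroup generated by $g^{p^n}$. By (G5), $e(x)=e(x')=p^{n+1}$, $x\in B_\Lambda$ and $x'\notin B_\Lambda$. We let $n$ tend to infinity in Lemma~\ref{steplem}.

A chief series through $G^p$ reaches $\Gamma$ in $d(n+1)$ steps. Hence $r(x)=O(n)$ by Lemma~\ref{steplem}(3), and $S(x)\to0$. Thus $V(x)\to1/(p-1)$ by Lemma~\ref{steplem}(2), while $V(x')\to0$ by Lemma~\ref{steplem}(1).

However, a point of $B_\Lambda$ outside $\D(x,v(x-x'))$ contributes equally to $V(x)$ and $V(x')$. That disc contains only finitely many branch points of the tower, and at each of them $e$ tends to infinity, since $G$ is torsion-free. Hence $V(x)-V(x')\to0$, a contradiction.
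\end{proof}

\begin{thm}\label{propthm}
Either $G\cong\Z_p$, or $p=2$ and $G\cong D_{2^\infty}$.
\end{thm}

\begin{proof}
Let $G'$ be the centralizer of an open normal subgroup isomorphic to $\Z_p$. By Lemma~\ref{finlem}(3), $G'$ is torsion-free. Its center has finite index, so by Schur's theorem its commutator subgroup is finite, and hence trivial. Thus $G'\cong\Z_p$.

The finite $p$-group $G/G'$ embeds in $\Z_p^\times$. If it is non-trivial, then $p=2$, it has order two, and any $g\notin G'$ acts on $G'$ by inversion. Since $g$ centralizes $g^2\in G'$, we have $g^2=1$.
\end{proof}

\section{Cyclic and Dihedral Towers}\label{towersec}

In this section, either $\Gamma=\Z/p^{n+1}\Z$ with $n\ge1$, or $p=2$ and $\Gamma=D_{2^{n+1}}$ with $n\ge2$. Let $\Lambda$ be the unique central subgroup of $\Gamma$ of order $p$, let $\bar\Gamma=\Gamma/\Lambda$, and let $\bar\Lambda$ be the unique central subgroup of $\bar\Gamma$ of order $p$.

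Let $M|K$ be a $\Gamma$-extension, and let $\bar M=M^\Lambda$. Denote by $u$ and $u'$ the highest upper breaks of $\bar M|K$ and $M|K$, respectively, and by $\psi$ the Herbrand function of $\bar M|K$. Put $s=1/t$. By~\cite{Katz86}, $M|K$ is the completion at $s=\infty$ of a $\Gamma$-cover $C\to\mathbb{P}^1_k$ of smooth curves, the \emph{Katz--Gabber cover}, that is \'etale elsewhere.

\subsection{Ramification Breaks}

\begin{lem}\label{breaklem}
The breaks $u$ and $u'$ are integers, and $u'\ge pu$.
\end{lem}

\begin{proof}
The cover $C$ is defined over a finitely generated $\mathbb{F}_p$-algebra, and a general closed fiber has the same ramification filtration. We may thus assume that the residue field is finite and, as in~\cite{CGH11}, use local class field theory. In the cyclic case the lemma holds because $p$th powers of units of level $j$ have level at least $pj$.

In the dihedral case, let $K_1$ be the fixed field of the rotations, let $v_1$ be its normalized valuation, and let $\ell$ be the conductor of $K_1|K$, which is odd. Regard a faithful character $\chi$ of the rotation group as a character of $K_1^\times$. The transfer from $\Gamma$ to the rotation group is trivial, so $\chi$ is trivial on $K^\times$.

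Let $a'$ and $a$ be the highest levels of units on which $\chi$ and $\chi^2$, respectively, are non-trivial. Both are odd, since a unit of even level is the product of an element of $K^\times$ and a unit of higher level. The last ramification groups of $\Gamma$ and $\bar\Gamma$ are normal, and so contain the centers. As $u,u'\ge\ell$, it follows that $a=2u-\ell$ and $a'=2u'-\ell$. In particular, $u$ and $u'$ are integers.

Choose $\theta$ with $v_1(\theta)=a$ and $\chi(1+\theta)^2\ne1$. With trace and norm taken to $K$,
\[(1+\theta)^2=(1+\mathrm{N}\theta)\Bigl(1+\frac{\theta\,\mathrm{Tr}\,\theta}{1+\mathrm{N}\theta}\Bigr).\]
The first factor lies in $K^\times$, and $v_1(\mathrm{Tr}\,\theta)\ge a+\ell$. Hence $a'\ge2a+\ell$, that is, $u'\ge2u$.
\end{proof}

Since $u'>u$, the conductor of $M|\bar M$ is $\psi(u')$. Note also that $\psi(u+a)=\psi(u)+a|\bar\Gamma|$ for $a\ge0$.

\subsection{Lifting One More Layer}

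The cyclic case of the next proposition is the assertion conjectured by Sa\"{\i}di and obtained in~\cite{KR26}; we include it because the proof covers both cases at once. As in~\cite{OW14}, we twist a preliminary cover by a Kummer class. We find the twist by a dimension count, writing a polynomial as a $p$th power plus terms of degree prime to $p$ in the manner of~\cite{Mat03}.

\begin{prop}\label{towerprop}
Let $\bar{\mathcal{C}}\to\mathbb{P}^1_R$ be a smooth lift of the $\bar\Gamma$-cover $C/\Lambda\to\mathbb{P}^1_k$ over a finite extension $R$ of $W(k)$. After a finite extension of $R$, the $\Gamma$-cover $C$ has a smooth lift $\mathcal{C}$ with $\mathcal{C}/\Lambda=\bar{\mathcal{C}}$.
\end{prop}

\begin{proof}
We enlarge $R$ without further mention. All branch points of the generic fiber $\bar{\mathcal{C}}_\eta$ specialize to $\infty$. We lift the coordinate $s$ so that $s=\infty$ is one of them.

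\emph{Step 1: the twists.} The geometric fundamental group of a punctured line in characteristic zero is free. Hence there is a $\Gamma$-cover $C_1$ of the generic line that has quotient $\bar{\mathcal{C}}_\eta$ and has the same branch locus. Identify $\Lambda$ with $\mu_p$. For a polynomial $F\ne0$, let $C_F$ be the twist of $C_1$ by the Kummer class of $F$. It is again a $\Gamma$-cover with quotient $\bar{\mathcal{C}}_\eta$.

Let $A$ be the $\m$-adic completion of $R[s]$. The restriction of $C$ to the affine line lifts uniquely to an \'etale $\Gamma$-torsor $\mathcal{T}$ over $A$, and $\mathcal{T}/\Lambda$ is the restriction of $\bar{\mathcal{C}}$. Over the principal ideal domain $A[1/p]$, the cover $C_1$ is therefore the twist of $\mathcal{T}$ by a unit $W$. Constants become $p$th powers when $R$ is enlarged, and the elements of $1+\lambda^p\m A$ are $p$th powers. We may thus take $W\in1+\m R[s]$. Where it is unramified over $A[1/p]$, the cover $C_F$ is the twist of $\mathcal{T}$ by $WF$.

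\emph{Step 2: the choice of $F$.} Fix $J$ with $pJ\ge\deg W+u'$. We seek polynomials $F$ and $Q$ such that
\begin{enumerate}
\item[(a)] $\deg F\le u'-u$ and $\deg Q\le J$;
\item[(b)] $F$ has no term of degree $j$ with $p\mid j$ and $0<j\le u'-pu$;
\item[(c)] $E=WF-Q^p$ has no term of degree $j$ with $p\mid j$ or $j\le u'$.
\end{enumerate}
Conditions (a) and (b) leave $u'-\lfloor u'/p\rfloor+1$ coefficients of $F$ and $J+1$ coefficients of $Q$. Condition (c) imposes $(u'-\lfloor u'/p\rfloor)+(J+1)$ polynomial equations on them. There are more unknowns than equations, and zero is a solution. Hence there is a non-zero solution over a finite extension of $\mathrm{Frac}\,R$.

Replacing $(F,Q)$ by $(\alpha^pF,\alpha Q)$, we may assume that $F$ and $Q$ lie in $R[s]$ and do not both reduce to zero. The terms of $\bar E=\bar F-\bar Q^p$ of degree prime to $p$ have degree at most $u'-u$. By (c), $\bar E=0$, so $\bar F=\bar Q^p\ne0$. Let $\delta=\deg\bar F$. Then $p\mid\delta$, and by (b)
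\begin{equation}\label{gapeq}
\delta=0\quad\text{or}\quad\delta>u'-pu.
\end{equation}

\emph{Step 3: counting branch points.} Let $b$ be the number of branch points of the $\Lambda$-cover $C_F\to\bar{\mathcal{C}}_\eta$ in the residue disc above $\infty$. If such a point lies above a branch point of $\bar{\mathcal{C}}_\eta$, then its inertia group in $\Gamma$ is cyclic and properly contains $\Lambda$, so the point is fixed by $\bar\Lambda$. By Lemma~\ref{fixlem}, $\bar\Lambda$ has $\psi(u)+1$ fixed points. Any other such point lies above one of the at most $u'-u-\delta$ zeros of $F$ that specialize to $\infty$. Hence
\begin{equation}\label{beq}
b\le\psi(u)+1+(u'-u-\delta)|\bar\Gamma|=\psi(u'-\delta)+1.
\end{equation}

\emph{Step 4: $WF$ is a $p$th power in $A$.} If $E\ne0$, write $WF/Q^p=1+cf$, where $c\in\m$ is a coefficient of $E$ of least valuation and $f=c^{-1}E/Q^p$. By (c), $\bar f$ has at $\infty$ a pole of order $h$ prime to $p$, and $h>u'-\delta\ge u$.

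Suppose that $E\ne0$ and $v(c)<v(\lambda^p)$. Since $\mathcal{T}$ is \'etale, the Kummer class of $C_F\to\bar{\mathcal{C}}_\eta$ at the boundary of the residue disc is that of $1+cf'$, for some $f'$ with $\bar f'=\bar f$. By~\eqref{diffeq}, the differential $d\bar f$ has a pole of order $\psi(h)+1$ on $\bar M$. This contradicts~\eqref{beq} and Lemma~\ref{katolem}(1).

Therefore $E\in\lambda^pR[s]$. The reduction of $C_F$ at $\infty$ is then the twist $M''$ of $M$ by the Artin--Schreier class of the reduction of $\lambda^{-p}E/Q^p$. Since $\Lambda\subseteq\Phi(\Gamma)$, this is again a $\Gamma$-extension of $K$ containing $\bar M$. Let $u''$ be its highest upper break. Lemma~\ref{breaklem}, Lemma~\ref{katolem}(2) and~\eqref{beq} give
\[pu\le u''\le u'-\delta.\]
By~\eqref{gapeq}, $\delta=0$, so $F$ and $Q$ are units of $A$. If we had $E\ne0$ and $v(c)=v(\lambda^p)$, then $u''=h>u'$, which is impossible. Hence $E\in\lambda^p\m R[s]$, and $WF$ is a $p$th power in $A$.

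\emph{Step 5: smoothness.} Let $\mathcal{C}$ be the normalization of $\mathbb{P}^1_R$ in $C_F$. By Step 4, it restricts to $\mathcal{T}$ over $A$. Its special fiber is therefore reduced, and has normalization $C$. Moreover, $M''=M$, so $b=\psi(u')+1$ by~\eqref{beq} and Lemma~\ref{katolem}(2). The Riemann--Hurwitz formula, applied to $C_F\to\bar{\mathcal{C}}_\eta$ and to $C\to C/\Lambda$, now shows that $C_F$ and $C$ have the same genus. The arithmetic and geometric genera of the special fiber thus agree, and the special fiber is $C$.
\end{proof}

\section{Main Theorem}\label{mainsec}

It remains to take account of the tame part of the extension and to put the two halves of the argument together.

\subsection{The Tame Part}

Let $L|K$ be a Galois extension with group $G$. Then $G=P\rtimes T$, where $P$ is a pro-$p$ group and $T$ is procyclic of order prime to $p$.

\begin{lem}\label{tamelem}
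Suppose that $L|K$ lifts to characteristic zero and that $G$ is not procyclic. Then $T$ is finite and acts faithfully on $P$.
\end{lem}

\begin{proof}
Suppose that a finite quotient of $G$ has a non-trivial central element of order prime to $p$. The unique fixed point of that element is fixed by the whole quotient, which is therefore cyclic. If $T$ does not act faithfully, this applies to all sufficiently large finite quotients.

If $T$ is infinite, let $N$ be any open normal subgroup. Choose $1\ne g\in T\cap N$, and an open normal $N'\supseteq P$ not containing $g$. Since $G/N'$ is cyclic, $g$ is central in $G/(N\cap N')$. Hence $G/N$ is cyclic. In both cases $G$ is procyclic.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose firstly that the infinite extension $L|K$ lifts, and that $G$ is not procyclic. By Lemma~\ref{tamelem}, $T$ has finite order $m$ and acts faithfully on $P$. Thus $P$ is open and infinite, and Theorem~\ref{propthm} applies to $L|L^P$.

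Neither $\Z_2$ nor $D_{2^\infty}$ has a non-trivial automorphism of odd order. If $p=2$, we are therefore in case (3). If $p$ is odd, then $P\cong\Z_p$ and $m>1$. Let $z$ generate $P/P^p$ in $G/P^p$. The group $T$ permutes the fixed points of $z$. It does so freely, because $z$ and a non-trivial element of $T$ generate a non-cyclic group. Hence $m$ divides $i(z)$, which exceeds the first break of $L|L^P$ by one, and we are in case (2).

Suppose conversely that one of the three conditions holds. In case (2), the tame subextension lifts, and repeated use of Theorem~\ref{krthm} yields a lift of $L|K$.

In case (3), Weaver's theorem~\cite{Wea17} states that every faithful action of $D_4$ on a smooth proper curve in characteristic two lifts. In particular, the Katz--Gabber cover of the $D_4$-subextension lifts. By Proposition~\ref{towerprop}, this lift extends successively to the covers with groups $D_8,D_{16},\dots$. Completing above $\infty$ gives a lift of $L|K$.

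In case (1), the same argument, beginning with the lift in degree $p$ given by~\cite{OSS89}, lifts the $P$-extension $L^T|K$. By Lemma~\ref{fixlem}, a generator of $P$ fixes a compatible system of points. Center the coordinate $Z$ of each disc at these points. The coordinate of the base is then, at each level, a unit times a $p$-power power of $Z$. For $m$ prime to $p$, adjoining its $m$th root and normalizing therefore gives $\OO[[Z^{1/m}]]$. These rings form a lift of $L|K$.
\end{proof}

\begin{cor}
An infinite pro-$p$ extension of $K$ lifts to characteristic zero if and only if its group is $\Z_p$ or, for $p=2$, $D_{2^\infty}$. In particular, for odd $p$, no lift of a non-cyclic $p$-extension of $K$ is part of a lift of an infinite Galois extension.
\end{cor}

\begin{remark}
Definition~\ref{liftdef} requires the lifts of the finite levels to be compatible. One may ask instead for which infinite extensions each finite level lifts separately. Our method does not answer this question. The constants in Section~\ref{propsec} depend on the distances between the first few branch points, and without compatibility these points may approach the boundary of the disc as the level grows. We do not know, for example, whether an extension whose group is open in $Q^\times/\mathbb{Q}_p^\times$ can have all of its finite levels liftable.
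\end{remark}

\end{document}
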